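# A Khintchine–Jarník law for gaps between saddle connections in arbitrary orbit closures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaika and Fairchild determined how fast the horizontal gap between saddle connection directions shrinks on a Masur–Veech generic translation surface, and asked about other orbit closures. We prove that their law holds for every ergodic $\mathrm{SL}_2(\mathbb R)$-invariant probability measure not supported on a closed orbit, and for any number of consecutive gaps at once. This is the Lebesgue case of a zero–full law for Hausdorff measures. In particular, on almost every surface, the directions lying in gaps of size at most $R^{-\tau}$ for arbitrarily large $R$ have dimension $4/\tau-1$ when $2\le\tau\le4$, and the smallest gap has size $R^{-4+o(1)}$.

## 1. Introduction

Let $X$ be a unit-area translation surface of genus at least 2. For $R\ge2$, let $\Theta_X(R)\subset\mathbb R$ be the set of arguments of oriented saddle connections of length at most $R$. It is nonempty, discrete and $\pi$-periodic. Given $\theta\in\mathbb R$, list its elements as
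$$\dots<\theta_{-2}<\theta_{-1}<\theta\le\theta_1<\theta_2<\cdots$$
and put
$$\zeta_m(X,\theta,R)=\theta_m-\theta_{-m},\qquad \Delta_m(X,R)=\min_\theta\zeta_m(X,\theta,R).$$
Thus $\zeta_1(X,0,R)$ is the horizontal gap, $\zeta_m$ is a sum of $2m-1$ consecutive gaps, and $\Delta_1$ is the smallest gap.

### Previous results

Chaika and Fairchild [CF, Theorem 1.1] proved the following. Let $\psi:[1,\infty)\to[1,\infty)$ be nondecreasing. For Masur–Veech almost every $X$,
$$\liminf_{R\to\infty}\psi(R)R^2\zeta_1(X,0,R)=\begin{cases}\infty&\text{if }\int_1^\infty\frac{dR}{R\psi(R)^2}<\infty,\\[2pt] 0&\text{otherwise.}\end{cases}\tag{1}$$
They asked whether (1) extends to orbit closures that are neither closed orbits nor components of strata. To my knowledge, (1) is the best previous result on this problem. The closest related results are these.

* Athreya and Chaika [AC] proved that $\Delta_1=o(R^{-2})$ for Masur–Veech almost every surface. They also proved that $R^2\Delta_1$ is bounded away from zero exactly on lattice surfaces, that is, on closed orbits. Closed orbits must therefore be excluded from (1).
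* Dozier [D] bounded the measure of the set of surfaces with two short non-parallel saddle connections, for every ergodic invariant measure.
* Marchese, Treviño and Weil [MTW] proved a Hausdorff measure law for directions well approximated by a *single* saddle connection.
* Fu and Sanchez [FS] obtained limiting joint distributions of gaps at the typical scale $R^{-2}$.

### New results

Throughout, **$\mu$ is an ergodic $\mathrm{SL}_2(\mathbb R)$-invariant probability measure on the unit-area locus of a stratum, and $\mu$ is not supported on a closed orbit.** By [EMM], the orbit closure of every non-lattice surface is the support of such a measure.

A *dimension function* is a continuous nondecreasing $f:(0,\infty)\to(0,\infty)$ with $f(0+)=0$ and $f(r)/r$ nonincreasing. Write $\mathcal H^f$ for the associated Hausdorff measure. For a nonincreasing $\Psi:[1,\infty)\to(0,\infty)$, define
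$$W_X^+=\Big\{\theta:\liminf_{R\to\infty}\frac{\zeta_1(X,\theta,R)}{\Psi(R)}<\infty\Big\},$$
$$W_X^-=\Big\{\theta:\liminf_{R\to\infty}\frac{\zeta_m(X,\theta,R)}{\Psi(R)}=0\ \text{ for every }m\ge1\Big\}.$$
Clearly $W_X^-\subset W_X^+$.

**Theorem A.** *Fix $\Psi$ and $f$. For $\mu$-almost every $X$ the following hold.*

1. *If $\int_1^\infty R^3\Psi(R)f(\Psi(R))\,dR<\infty$, then $\mathcal H^f(W_X^+)=0$.*
2. *If $\int_1^\infty R^3\Psi(R)f(\Psi(R))\,dR=\infty$, then $\mathcal H^f(W_X^-\cap J)=\mathcal H^f(J)$ for every bounded interval $J$.*
3. *If $\int_1^\infty R^3\Psi(R)\,dR<\infty$, then $\Delta_1(X,R)/\Psi(R)\to\infty$. In particular $W_X^+$ is empty.*
4. *If $\int_1^\infty R^3\Psi(R)\,dR=\infty$, then $W_X^-$ is residual. In particular $\liminf\Delta_m(X,R)/\Psi(R)=0$ for every $m$.*

Take $f(r)=r$ and $\Psi(R)=1/(R^2\psi(R))$. Rotation invariance of $\mu$ and Fubini's theorem then answer the question of Chaika and Fairchild.

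**Corollary B.** *Let $\psi>0$ be such that $R^2\psi(R)$ is nondecreasing. For $\mu$-almost every $X$ and every $m\ge1$, (1) holds with $\zeta_m$ in place of $\zeta_1$.*

The theorem of [CF] is the case where $\mu$ is Masur–Veech measure, $m=1$, and $\psi$ is nondecreasing. Taking $\Psi(R)=R^{-\tau}$ and $f(r)=r^s$ gives the next corollary.

**Corollary C.** *Fix $\tau\ge2$ and $m\ge1$. For $\mu$-almost every $X$, the set*
$$\{\theta:\zeta_m(X,\theta,R)\le R^{-\tau}\text{ for arbitrarily large }R\}$$
*has Hausdorff dimension $4/\tau-1$ if $\tau\le4$, and is empty if $\tau>4$.*

We also find the order of the smallest gap.

**Theorem D.** *There is $\kappa>0$ such that, for each $m$ and all sufficiently large $R$,*
$$\mu\{R^4\Delta_m(\cdot,R)\le\lambda\}\asymp\lambda\quad(0<\lambda\le1),\qquad \mu\{R^4\Delta_m(\cdot,R)>\lambda\}\ll\lambda^{-\kappa}\quad(\lambda\ge1).$$
*The constants depend only on $\mu$ and $m$. Moreover, $\Delta_m(X,R)=R^{-4}(\log R)^{O(1)}$ as $R\to\infty$ for $\mu$-almost every $X$.*

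The Hausdorff measure law, the case $m>1$, and Theorem D appear to be new even for Masur–Veech measure. Finally, (1) cannot be upgraded to hold in almost every direction on every non-lattice surface.

**Proposition E.** *Every component of a stratum contains a unit-area surface $X$ with dense $\mathrm{SL}_2(\mathbb R)$-orbit and the following property. There is a nondecreasing $\psi\ge1$ with $\int_1^\infty dR/(R\psi(R)^2)=\infty$ such that $\psi(R)R^2\zeta_1(X,\theta,R)\to\infty$ for almost every $\theta$.*

### Method

The convergence statements follow quickly from Dozier's bound. For divergence we use renormalization and a second moment argument, as in [CF], with two new ingredients.

The first is a decoupling inequality (§4). Up to constants, having two nearly horizontal saddle connections is a condition on imaginary periods, while having two nearly vertical ones is a condition on real periods. This gives correlation bounds with no additive error, so the targets may be arbitrarily small. It replaces the exponential mixing and the Margulis functions used in [CF].

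The second is a construction of targets in an arbitrary orbit closure by collapsing cylinders (§5). It builds on Wright's work on cylinder deformations and twist spaces [W].

## 2. Background

Let $\mathrm{rot}_\theta$ be rotation by $\theta$, and put
$$a_R=\begin{pmatrix}R^{-1}&0\\0&R\end{pmatrix},\qquad u_s=\begin{pmatrix}1&0\\-s&1\end{pmatrix},\qquad h_t=\begin{pmatrix}1&t\\0&1\end{pmatrix}.$$
Lebesgue measure is written $|\cdot|$. The real part, imaginary part and slope of a saddle connection are those of its holonomy. Implied constants may depend on $\mu$, on $m$, and on fixed compact sets and charts.

We use the following standard facts of flat geometry (see [MT]).

* Every translation surface has a cylinder.
* In a direction with no saddle connection, every separatrix is dense.
* Saddle connections with disjoint interiors extend to a triangulation by saddle connections.
* A path between zeros can be tightened, within its homotopy class, to a chain of saddle connections of no greater length.
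* The unit-area surfaces in a stratum with no saddle connection shorter than $\ell>0$ form a compact set.
* On a compact set, the number of saddle connections of bounded length is bounded.

We also use five cited results.

**(F1) Affine structure** [EM, Theorem 1.4]. Let $\mathcal M_1=\operatorname{supp}\mu$ and $\mathcal M=\mathbb R_{>0}\mathcal M_1$. In local period coordinates $H^1(X,\Sigma;\mathbb C)$, where $\Sigma$ is the set of zeros, $\mathcal M$ is a finite union of *sheets* $T+iT$. Here $T\subset H^1(X,\Sigma;\mathbb R)$ is a linear subspace of a fixed dimension $d$. There is a measure $\nu$ on $\mathcal M$, equal to a positive constant multiple of Lebesgue measure on each sheet, such that
$$\mu(A)=\nu\{tX:X\in A,\ 0<t\le1\}.$$
The case $d=2$ is that of a closed orbit, so for us $d\ge3$.

**(F2) Dozier's bound** [D, Theorem 1.1]. The surfaces with two non-parallel saddle connections shorter than $\epsilon$ have $\mu$-measure $O(\epsilon^4)$.

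Let $N(\alpha,\beta)\subset\mathcal M_1$ be the open set of surfaces with two non-parallel saddle connections whose holonomies lie in $(-\alpha,\alpha)\times(-\beta,\beta)$. A diagonal matrix of determinant one turns this rectangle into a square, so
$$\mu(N(\alpha,\beta))\ll(\alpha\beta)^2\qquad(\alpha,\beta>0).\tag{2}$$

**(F3) Cylinder deformation** [W, Theorem 1.1]. Stretch all horizontal cylinders of $X\in\mathcal M$ vertically by a common factor, and leave the rest of $X$ unchanged. The resulting surface lies in $\mathcal M$.

**(F4) Mixing and spectral gap.** By the Howe–Moore theorem [HM], $h_1$ is ergodic for $\mu$. By [AG, Main Theorem], the action on $L^2(\mu)$ has a spectral gap. We use the gap only for Theorem D, in the following standard form. Let $A_QF(X)$ be the average of $F(\mathrm{rot}_\theta a_Q\mathrm{rot}_\phi X)$ over $\theta$ and $\phi$. Then, for some $\kappa_0>0$,
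$$\Big\|A_QF-\int F\,d\mu\Big\|_2\ll Q^{-\kappa_0}\|F\|_2\qquad(Q\ge1).$$

**(F5) Mass transference** [BV, Theorem 2]. Let $f$ be a dimension function, and let $B(\phi_i,r_i)$ be balls in $\mathbb R$ with $r_i\to0$. If $\limsup B(\phi_i,f(r_i))$ has full Lebesgue measure, then $\mathcal H^f(J\cap\limsup B(\phi_i,r_i))=\mathcal H^f(J)$ for every bounded interval $J$.

### Charts

Fix a surface in $\mathcal M$ with period class $z_0$, a sheet $T+iT$ through it, and a triangulation by saddle connections. For $z=x+iy\in T+iT$, assign to each edge $e$ the vector $z(e)$. Consider the open set of $z$ for which all triangles are nondegenerate and positively oriented, and let $\mathcal D$ be its component containing $z_0$.

For $z\in\mathcal D$ the triangles glue to a surface $\Phi(z)$ with periods $z$. Let $\bar\Phi(z)$ be its rescaling to area one. The set $\mathcal D$ is $\mathrm{GL}_2^+(\mathbb R)$-invariant and $\Phi$ is equivariant.

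By (F1), $\Phi^{-1}(\mathcal M)$ is a closed analytic subset of $\mathcal D$ with nonempty interior, so it equals $\mathcal D$. Thus $\Phi$ locally parametrizes a sheet. The density of $\nu$ in this parametrization is locally constant, hence constant.

Suppose $B\subset\mathcal D$ is a bounded Borel set, the areas of the surfaces in $\Phi(B)$ are bounded below, and $\bar\Phi(B)$ is relatively compact. Then $\Phi$ has bounded multiplicity on $B$. Indeed, $z$ is determined by the edge vectors, which are holonomies of saddle connections of bounded length on $\Phi(z)$. Consequently
$$|B\cap\bar\Phi^{-1}(A)|\ll\mu(A)\qquad\text{for all Borel }A\subset\mathcal M_1.\tag{3}$$

A *box* is a set $B=U+iV\subset\mathcal D$, where $U,V\subset T$ are closed balls. Boxes satisfy (3). If $K\subset\mathcal M_1$ is compact, then $\{tX:X\in K,\ \frac12\le t\le1\}$ is covered by the images of finitely many boxes $B_j$ under their charts $\Phi_j$. Hence
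$$\mu(A)\ll\sum_j|B_j\cap\bar\Phi_j^{-1}(A)|\qquad\text{for all Borel }A\subset K.\tag{4}$$

Call two classes $\gamma,\gamma'\in H_1(X,\Sigma;\mathbb Z)$ *independent* if they are linearly independent as functionals on $T$. Classes with non-parallel holonomies are independent. Conversely, if $\gamma,\gamma'$ are independent, then $x(\gamma)y(\gamma')-x(\gamma')y(\gamma)$ is a nonzero polynomial on $T+iT$. So almost every $z$ is *generic*, meaning that all independent pairs have non-parallel holonomies at $z$. Genericity is $\mathrm{GL}_2^+(\mathbb R)$-invariant.

## 3. Convergence

Let $G_X(R,\delta)=\{\theta\in\mathbb R/2\pi\mathbb Z:\zeta_1(X,\theta,R)\le\delta\}$.

**Lemma 1.** *For $R\ge2$ and $0<\delta\le1$ there is a measurable function $n_{R,\delta}\ge0$, with $\int n_{R,\delta}\,d\mu\ll R^4\delta$, such that $G_X(R,\delta)$ is covered by at most $n_{R,\delta}(X)$ arcs of radius $2\delta$.*

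*Proof.* Put
$$n_{R,\delta}(X)=\frac1{2\delta}\big|\{\theta\in\mathbb R/2\pi\mathbb Z:\mathrm{rot}_{-\theta}X\in N(2R,3R\delta)\}\big|.$$
The integral bound follows from (2).

If $\theta$ is within $\delta$ of $G_X(R,\delta)$, then $X$ has two non-parallel saddle connections of length at most $R$ with directions within $2\delta$ of $\theta$. Thus $\mathrm{rot}_{-\theta}X\in N(2R,3R\delta)$. A maximal $2\delta$-separated subset of $G_X(R,\delta)$ therefore has at most $n_{R,\delta}(X)$ points. The arcs of radius $2\delta$ about these points cover $G_X(R,\delta)$. ∎

In particular,
$$\mu\{\Delta_1(\cdot,R)\le\delta\}\le\mu\{n_{R,\delta}\ge1\}\ll R^4\delta.\tag{5}$$

For a nonincreasing function $H>0$, the integral $\int_1^\infty R^3H(R)\,dR$ converges if and only if $\sum_k16^kH(2^k)$ does. We apply this to $H=\Psi$ and $H=\Psi f(\Psi)$.

*Proof of Theorem A(1) and A(3).* In both cases $\Psi\to0$. By monotonicity, modulo $2\pi$,
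$$W_X^+\subset\bigcup_{M\in\mathbb N}\ \limsup_{k\to\infty}\,G_X\big(2^{k+1},M\Psi(2^k)\big).$$
Fix $M$, and consider only those $k$ with $M\Psi(2^k)\le1$.

In case (1), we have $f(2Mr)\le2Mf(r)$, so Lemma 1 shows that
$$\sum_k n_{2^{k+1},M\Psi(2^k)}(X)\,f\big(2M\Psi(2^k)\big)$$
has finite integral. The series therefore converges almost everywhere. Its tails give covers showing that the corresponding limsup set is $\mathcal H^f$-null.

In case (3), inequality (5) and the Borel–Cantelli lemma show that almost surely $\Delta_1(X,2^{k+1})>M\Psi(2^k)$ for all large $k$. Hence $\Delta_1(X,R)>M\Psi(R)$ for all large $R$. Since $M$ is arbitrary, both statements follow. ∎

## 4. Decoupling

**Lemma 2.** *Fix a compact $K\subset\mathcal M_1$ and $L\ge1$. For all $\epsilon>0$ and $0<\alpha\le\beta$,*
$$\mu\big(K\cap N(L,\epsilon)\cap N(\alpha,\beta)\big)\ll_{K,L}\epsilon^2(\alpha\beta)^2.$$

*Proof.* By (4), it suffices to bound the Lebesgue measure of the preimage in one box $U+iV$. On the box, areas are bounded above and below. The maps $\Phi(z)\to\Phi(z')$ that are affine on each triangle are uniformly Lipschitz. Below, $C$ denotes constants depending only on the box and $L$.

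*The first condition restricts $y$.* As $z$ ranges over the box, saddle connections of bounded length on $\Phi(z)$ represent only finitely many homology classes, by the Lipschitz bound. We may assume $\epsilon\le1$, since otherwise (2) proves the lemma. If $\bar\Phi(x+iy)\in N(L,\epsilon)$, then
$$|y(\gamma)|\le C\epsilon,\qquad|y(\gamma')|\le C\epsilon$$
for one of finitely many independent pairs $\gamma,\gamma'$. So $y$ lies in a set $V'\subset V$, not depending on $x$, with $|V'|\ll\epsilon^2$.

*The second condition restricts $x$.* Consider the relatively open set
$$U'=\{x\in U:\bar\Phi(x+iy)\in N(\alpha,\beta)\text{ for some }y\in V\}.$$
We claim that
$$\bar\Phi(z')\in N(C\alpha,C\beta)\qquad\text{for every generic }z'\in U'+iV.\tag{6}$$

Write $z'=x+iy'$. Choose $y\in V$ and saddle connections $\gamma,\gamma'$ on $\Phi(x+iy)$ witnessing that $x\in U'$. They are independent. Their real parts are $O(\alpha)$, and their lengths are $O(\beta)$ because $\alpha\le\beta$.

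The piecewise affine map $\Phi(x+iy)\to\Phi(x+iy')$ preserves the real part of each edge vector, and hence the real part of every tangent vector. So the images of $\gamma$ and $\gamma'$ are paths with total horizontal variation $O(\alpha)$ and length $O(\beta)$.

Apply $\operatorname{diag}(1/\alpha,1/\beta)$ to $\Phi(z')$. The two paths now have length $O(1)$. Tighten them to chains of saddle connections, and then undo the linear map. This expresses the classes $\gamma$ and $\gamma'$ as sums of saddle connections of $\Phi(z')$, each with real part $O(\alpha)$ and imaginary part $O(\beta)$.

Since $\gamma,\gamma'$ are independent, two of these saddle connections are independent. They are non-parallel because $z'$ is generic. This proves (6).

By (6), (3) and (2), we have $|U'|\,|V|\ll(\alpha\beta)^2$. The preimage we are estimating lies in the product $U'+iV'$, whose measure is $\ll(\alpha\beta)^2\epsilon^2$. ∎

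**Lemma 3.** *Fix a compact $K\subset\mathcal M_1$ and put $D(\epsilon)=K\cap N(1,\epsilon)$. Write*
$$g_{p,q}=\begin{pmatrix}1/p&0\\q&p\end{pmatrix}.$$
*There is $P>1$ such that the following hold for all $\epsilon,\epsilon'\in(0,1]$.*

*(a) If $p\ge1$ and $\max(p,|q|)\ge P$, then $\mu\big(g_{p,q}D(\epsilon)\cap D(\epsilon')\big)\ll(\epsilon\epsilon')^2$.*

*(b) $\displaystyle\int_{-P}^P\mu\big(g_{1,q}D(\epsilon)\cap D(\epsilon)\big)\,dq\ll\epsilon^3$.*

*Proof.* Let $\ell\in(0,1]$ be a lower bound for the lengths of saddle connections on $K$. Put $P=2/\ell$ and $b=\ell/4$.

(a) We may assume that the intersection is nonempty. Then $g_{p,q}$ sends some vector of $(-1,1)\times(-\epsilon,\epsilon)$ to a vector of length at least $\ell$, so
$$\ell\le1/p+|q|+p\epsilon.$$
Together with $\max(p,|q|)\ge P$, this gives $\max(|q|,p\epsilon)\ge b$.

Suppose first that $|q|\le p\epsilon$. Then $p\epsilon\ge b$ and
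$$g_{p,q}D(\epsilon)\subset N(\alpha,\beta),\qquad\alpha=1/p,\quad\beta=2p\epsilon/b.$$
Here $\alpha\le1\le\beta$ and $\alpha\beta=2\epsilon/b$, so Lemma 2 gives the bound.

Suppose instead that $|q|>p\epsilon$. Then $|q|\ge b$. Put $t=-1/(pq)$, so that $|t|\le1/b$ and
$$h_tg_{p,q}=\begin{pmatrix}0&-1/q\\q&p\end{pmatrix}.$$
Consequently
$$h_tg_{p,q}D(\epsilon)\subset N(\alpha,\beta),\qquad\alpha=\epsilon/|q|,\quad\beta=2|q|/b.$$
Again $\alpha\le1\le\beta$ and $\alpha\beta=2\epsilon/b$. Also
$$h_tD(\epsilon')\subset K'\cap N(1+1/b,\epsilon'),\qquad K'=\bigcup_{|t'|\le1/b}h_{t'}K.$$
The set $K'$ is compact. Lemma 2 and the $h_t$-invariance of $\mu$ give the bound.

(b) Since $\mu(D(\epsilon))\ll\epsilon^2$, it suffices by invariance and Fubini to show that, uniformly for $X\in K$,
$$|\{q\in[-P,P]:g_{1,q}X\in D(\epsilon)\}|\ll\epsilon.$$
We may assume $\epsilon\le\ell/2$. For each such $q$, the surface $X$ has a holonomy vector $(v_1,v_2)$ with $\ell/2\le|v_1|<1$ and $|v_2+qv_1|<\epsilon$. These vectors have length at most $P+2$, so there are boundedly many. Each confines $q$ to an interval of length at most $4\epsilon/\ell$. ∎

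## 5. Targets from thin cylinders

This is the only section that uses $d\ge3$.

**Proposition 4.** *For each $m\ge1$ there are $c\in(0,1)$ and a compact $K\subset\mathcal M_1$ with the following property. For $0<\epsilon\le1$, let $S(\epsilon)$ be the set of $X\in K$ having $2m$ saddle connections with real parts in $(0,1)$ and distinct slopes, of which $m$ lie in $(c\epsilon,\epsilon)$ and $m$ lie in $(-\epsilon,-c\epsilon)$. Then $\mu(S(\epsilon))\asymp\epsilon^2$.*

*Proof.* Since $S(\epsilon)\subset N(1,\epsilon)$, the upper bound follows from (2). We prove the lower bound.

**Step 1: a deformation supported on a proper part of the surface.** Choose $X_0\in\mathcal M$ lying on only one sheet $T+iT$, with generic periods $z_0=x_0+iy_0$. After a rotation and a shear, $X_0$ has a horizontal cylinder and no vertical saddle connection.

Let $\mathcal C_1,\dots,\mathcal C_n$ be all its maximal horizontal cylinders. Let $\gamma_j$ be the core curve of $\mathcal C_j$, oriented rightward, and let $\sigma_j$ be a saddle connection in $\mathcal C_j$ crossing it upward. Define $\Phi$ using a triangulation that contains all horizontal saddle connections and all the $\sigma_j$.

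Let $\eta_j\in H^1(X_0,\Sigma;\mathbb R)$ be the intersection class of $\gamma_j$. It equals $1$ on edges crossing $\mathcal C_j$ upward and $0$ on edges not crossing $\mathcal C_j$.

Let $T_0\subset T$ be the subspace vanishing on all horizontal saddle connections. By genericity, these saddle connections define proportional nonzero functionals on $T$. So $T_0$ is the kernel of each $\gamma_j$ on $T$, and $\dim T_0=d-1\ge2$.

We claim that there are a class
$$\eta=\sum_je_j\eta_j\in T_0,\qquad\text{with some }e_j>0,$$
and an open triangle $O$ of the triangulation lying in no $\mathcal C_j$ with $e_j\neq0$.

If the closed cylinders do not cover $X_0$, take $O$ outside them and $\eta=\sum y_0(\sigma_j)\eta_j$. The stretch in (F3) has periods $z_0+it\eta$, so $\eta\in T$. It vanishes on horizontal saddle connections, so $\eta\in T_0$.

If the closed cylinders cover $X_0$, then the $\sigma_j$ and the horizontal saddle connections generate relative homology. Hence every $y\in T_0$ equals $\sum y(\sigma_j)\eta_j$. Since $\dim T_0\ge2$, there is a nonzero $\eta\in T_0$ with $e_n=0$. Change its sign if necessary, and take $O\subset\mathcal C_n$. This proves the claim.

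**Step 2: collapsing.** Let $\Omega$ be a small open ball about $z_0$ in $T+iT_0$. For $z=x+iy\in\Omega$, each $\mathcal C_j$ is still a horizontal cylinder on $\Phi(z)$, with circumference $x(\gamma_j)$ and height $y(\sigma_j)$. Put
$$t(y)=\min\{y(\sigma_j)/e_j:e_j>0\}.$$
For $0\le t<t(y)$ we have $z-it\eta\in\mathcal D$. Indeed, $\Phi(z-it\eta)$ is obtained from $\Phi(z)$ by stretching each $\mathcal C_j$ vertically to the positive height $y(\sigma_j)-te_j$.

**Step 3: the collapse stays in a compact set.** There are finitely many upward and downward vertical separatrices on $X_0$. Each is dense, and so has an initial segment crossing $O$. This segment is the vertical axis of a thin immersed rectangle with two properties:

* its only zero is the starting point of the separatrix, at the midpoint of a horizontal side;
* it contains a subrectangle of full width lying in $O$.

Such rectangles persist under small deformations. After shrinking $\Omega$, there is $\ell>0$ such that every vertical separatrix of every $\Phi(z)$, $z\in\Omega$, has such a rectangle of width $2\ell$, whose subrectangle in $O$ has height at least $\ell$.

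The stretch map $\Phi(z)\to\Phi(z-it\eta)$ is a homeomorphism preserving the zeros and the horizontal and vertical foliations. It preserves horizontal lengths and is an isometry on $O$. It therefore takes our rectangles to rectangles of width $2\ell$ and height at least $\ell$, each with no zero other than its starting point.

Every ray from a zero begins in one of these rectangles. So all saddle connections of $\Phi(z-it\eta)$ have length at least $\ell$. The periods $z-it\eta$ are bounded, and the areas are bounded below by the area of $O$. Hence all the surfaces $\bar\Phi(z-it\eta)$ lie in one compact subset of $\mathcal M_1$.

**Step 4: coordinates for the height and slope of a cylinder.** On some nonempty open subset of $\Omega$, one fixed index attains the minimum defining $t(y)$. Call this index $1$, and rescale $\eta$ so that $e_1=1$. Put
$$T_1=\{y\in T_0:y(\sigma_1)=0\}.$$
Inside that open subset choose a product $U_1+i(y_1+V_1)$, with closed balls $U_1\subset T$ and $V_1\subset T_1$. On this product $t(y)$ is the constant $t_1=y_1(\sigma_1)$.

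For $x\in U_1$, $v\in V_1$, $0<\lambda<t_1$ and $|s|<1$, put
$$w(x,v,\lambda,s)=x+i\big(y_1+v+(\lambda-t_1)\eta+sx\big).$$
The surface $\Phi(w)$ is the image under $u_{-s}$ of a surface from Step 2 on which $\mathcal C_1$ has height $\lambda$. By Step 3, the set $B$ of all such $w$ satisfies the hypotheses of (3).

We have $T=T_1\oplus\mathbb R\eta\oplus\mathbb Rx$. Therefore $(x,v,\lambda,s)\mapsto w$ is injective. Its Jacobian is a nonzero constant times $x(\gamma_1)$, so it is bounded away from zero.

**Step 5: many saddle connections in one thin cylinder.** Choose $b\ge3$ with $x(\gamma_1)\le b$ on $U_1$, and put $c=1/(2(m+1)b)$. When $s=0$, the cylinder $\mathcal C_1$ is crossed by saddle connections with holonomies
$$\big(x(\sigma_1)+kx(\gamma_1),\ \lambda\big),\qquad k\in\mathbb Z.$$
Choose $m$ of them with real parts in $[b,(m+1)b]$ and $m$ with real parts in $[-(m+1)b,-b]$. Reverse the orientations of the latter. The resulting slopes are distinct, with $m$ in $[2c\lambda,\lambda/b]$ and $m$ in $[-\lambda/b,-2c\lambda]$.

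The map $u_{-s}$ adds $s$ to all slopes. Let $0<\epsilon_1\le\min(1,t_1/2)$, and restrict the parameters to
$$\epsilon_1<\lambda<2\epsilon_1,\qquad|s|<c\epsilon_1.$$
Then $m$ of the slopes lie in $(c\epsilon_1,\epsilon_1)$ and $m$ lie in $(-\epsilon_1,-c\epsilon_1)$. By Step 4 and (3), the corresponding surfaces $\bar\Phi(w)$ form a set of $\mu$-measure $\gg\epsilon_1^2$.

Fix $L\ge1$ with $L^{-2}\le t_1/2$, and so large that the real parts of our saddle connections on the surfaces $\bar\Phi(w)$ are less than $L$. Take $\epsilon_1=\epsilon/L^2$ and apply $a_L$, which divides real parts by $L$ and multiplies slopes by $L^2$. The proposition follows with $K$ the closure of $a_L\bar\Phi(B)$. ∎

## 6. Second moments

Fix $m$. Take $c$, $K$ and $S(\epsilon)$ from Proposition 4, and $P$ from Lemma 3. Note that $S(\epsilon)\subset D(\epsilon)$. For $R\ge1$, $0<\delta\le R^{-2}$ and $\rho>0$, define
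$$F_{R,\delta,\rho}(X)=\frac1\delta\int_0^\rho\mathbf 1_{S(R^2\delta)}(a_Ru_sX)\,ds.$$
If $F_{R,\delta,\rho}(X)>0$, then the following holds for some $s\in[0,\rho]$.

> $(\ast)$ The surface $X$ has $2m$ saddle connections with real parts in $(0,R)$ and distinct slopes, $m$ of them in $(s+c\delta,s+\delta)$ and $m$ in $(s-\delta,s-c\delta)$.

**Lemma 5.** *Let $F=F_{R,\delta,\rho}$ and $E=R^4\delta\rho$. Define $F'$ and $E'$ in the same way from $R',\delta',\rho'$. Then*
$$\int F\,d\mu\asymp E,\qquad\int F^2\,d\mu\ll E+E^2,$$
*and $\int FF'\,d\mu\ll EE'$ whenever $R'\ge PR$.*

*Proof.* The first estimate follows from Proposition 4 and the invariance of $\mu$.

Put $\epsilon=R^2\delta$ and $\epsilon'=(R')^2\delta'$. Matrix multiplication gives
$$a_{R'}u_{s'}(a_Ru_s)^{-1}=g_{p,q},\qquad p=R'/R,\quad q=RR'(s-s').$$
Hence
$$\int FF'\,d\mu\le\frac1{\delta\delta'}\int_0^\rho\!\!\int_0^{\rho'}\mu\big(g_{p,q}D(\epsilon)\cap D(\epsilon')\big)\,ds'\,ds.$$
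If $R'\ge PR$, Lemma 3(a) bounds this by a constant times $\rho\rho'(\epsilon\epsilon')^2/(\delta\delta')=EE'$.

If $F'=F$, then $p=1$. Use Lemma 3(a) where $|q|\ge P$ and Lemma 3(b) where $|q|<P$. This gives
$$\int F^2\,d\mu\ll\delta^{-2}\big(\rho^2\epsilon^4+\rho R^{-2}\epsilon^3\big)=E^2+E.\qquad∎$$

The next proposition has two independent parameters: the size $\delta_k$ of a cluster of directions, and its distance $\rho_k$ from $\theta$. Neither sequence needs to be monotone.

**Proposition 6.** *Let $0<\delta_k\le4^{-k}$ and $\rho_k>0$ satisfy $\rho_k\to0$ and $\sum_k16^k\delta_k\rho_k=\infty$. Put*
$$Z_k(X)=\{\phi\in\mathbb R:\zeta_m(X,\theta,2^{k+1})\le4\delta_k\text{ whenever }|\theta-\phi|\le c\delta_k/2\}.$$
*For $\mu$-almost every $X$, almost every $\theta$ satisfies $\operatorname{dist}(\theta,Z_k(X))\le2\rho_k$ for infinitely many $k$.*

*Proof.* Put $F_k=F_{2^k,\delta_k,\rho_k}$ and $E_k=16^k\delta_k\rho_k$. Choose $k_0$ with $2^{k_0}\ge P$. Restrict $k$ to a residue class modulo $k_0$ on which $\sum E_k$ diverges.

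For a finite set $I$ of such indices, write $E_I=\sum_{k\in I}E_k$. The Cauchy–Schwarz inequality and Lemma 5 give
$$\mu\Big\{\sum_{k\in I}F_k>0\Big\}\ge\frac{\big(\int\sum_IF_k\,d\mu\big)^2}{\int\big(\sum_IF_k\big)^2d\mu}\gg\frac{E_I^2}{E_I+E_I^2}.$$
Every tail of the residue class contains a finite set $I$ with $E_I\ge1$. So $\mathcal E=\limsup_k\{F_k>0\}$ has positive measure. By ergodicity of $h_1$, almost every $X$ has the form $h_nY$ with $n\in\mathbb Z$ and $Y\in\mathcal E$.

Fix such $X$, $n$ and $Y$. For $\xi$ near $0$, the matrix $h_n$ takes $(1,\xi)$ to a vector of length less than $2$ and argument
$$\chi(\xi)=\arctan\frac{\xi}{1+n\xi}.$$
We have $\chi(0)=0$, and $\frac12<\chi'<2$ near $0$.

For infinitely many $k$, the surface $Y$ satisfies $(\ast)$ with $R=2^k$, $\delta=\delta_k$ and some $s\in[0,\rho_k]$. The slopes involved tend to $0$ as $k\to\infty$. For large such $k$, put $\phi=\chi(s)$. Then $|\phi|\le2\rho_k$, and $\Theta_X(2^{k+1})$ has at least $m$ points in each of the intervals
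$$(\phi-2\delta_k,\ \phi-c\delta_k/2),\qquad(\phi+c\delta_k/2,\ \phi+2\delta_k).$$
Thus $\phi\in Z_k(X)$.

This proves the assertion for $\theta=0$ and almost every $X$. Since $Z_k(\mathrm{rot}_{-\theta}X)=Z_k(X)-\theta$, rotation invariance and Fubini's theorem finish the proof. ∎

## 7. Divergence

Put $\delta_k^*=\min\{4^{-k},\Psi(2^{k+1})\}$. For each $m\ge1$, let $c=c_m$ be the constant of Proposition 4. We apply Proposition 6 with
$$\delta_k=\delta_k^*/m,\qquad r_k=c_m\delta_k/2.$$
Call $[\phi-r_k,\phi+r_k]$ an *$m$-interval* of $X$ if $k\ge m$ and $\phi\in Z_k(X)$. Every $\theta$ in this interval satisfies
$$\zeta_m(X,\theta,2^{k+1})\le\frac4m\Psi(2^{k+1}).$$
Since $\zeta_m$ increases with $m$, we conclude:
$$\text{a point lying in an $m$-interval for infinitely many $m$ belongs to }W_X^-.\tag{7}$$

*Proof of Theorem A(2).* We first check that
$$\sum_k16^k\delta_k^*f(\delta_k^*)=\infty.$$
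If $\delta_k^*=4^{-k}$ infinitely often, then infinitely many terms equal $4^kf(4^{-k})\ge f(1)$. Otherwise $\delta_k^*=\Psi(2^{k+1})$ for all large $k$, and the series diverges because the integral does.

For each $m$, put $\rho_k=f(r_k)/3$. Then $\rho_k\to0$. Since $f(r)/r$ is nonincreasing, we have $\rho_k\ge c_mf(\delta_k^*)/(6m)$. So Proposition 6 applies. Fix $X$ satisfying its conclusion for every $m$.

Enlarge each $m$-interval of radius $r$ to the concentric open interval of radius $f(r)$. For each $m$, these enlargements cover almost all of $\mathbb R$. Choose a finite family $\mathcal B_m$ of $m$-intervals whose enlargements cover $[-m,m]$ up to measure $2^{-m}$.

By Borel–Cantelli, almost every real number lies in an enlargement from $\mathcal B_m$ for all large $m$. List the families $\mathcal B_1,\mathcal B_2,\dots$ as one sequence. Its radii tend to zero, because those in $\mathcal B_m$ are at most $4^{-m}$. By (F5), its limsup set meets each bounded interval $J$ in a set of $\mathcal H^f$-measure $\mathcal H^f(J)$. By (7), this limsup set is contained in $W_X^-$. ∎

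*Proof of Theorem A(4).* Now $\sum16^k\delta_k^*=\infty$. Choose $\rho_k\to0$ so slowly that $\sum16^k\delta_k^*\rho_k=\infty$. By Proposition 6, for almost every $X$ and every $m$, the union of the interiors of the $m$-intervals is dense. The intersection of these dense open sets is contained in $W_X^-$ by (7). ∎

This completes the proof of Theorem A, and hence of Corollaries B and C.

## 8. The smallest gap

*Proof of Theorem D.* Let $R\ge3$ and $0<\lambda\le1$. The upper bound for $\mu\{R^4\Delta_m\le\lambda\}$ follows from (5), since $\Delta_m\ge\Delta_1$.

For the lower bound, put $\delta=\lambda/(2R^4)$ and $F=F_{R/3,\delta,1}$. If $F(X)>0$, the saddle connections in $(\ast)$ have slopes in $(-1,2)$, so their lengths are less than $R$. Their $2m$ directions lie in an arc of length $2\delta$. Hence $R^4\Delta_m(X,R)\le\lambda$. By Lemma 5 and Cauchy–Schwarz,
$$\mu\{R^4\Delta_m\le\lambda\}\ge\mu\{F>0\}\gg\frac{\lambda^2}{\lambda+\lambda^2}\gg\lambda.\tag{8}$$

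Now let $\lambda\ge1$. We always have $\Delta_m\le2m\pi$. So for large $R$ the event $\{R^4\Delta_m>\lambda\}$ is empty unless $\lambda\le(R/3)^6$, which we may therefore assume. Put
$$Q=\lambda^{1/6},\qquad G=\{Y:\Delta_m(Y,R/Q)\le(Q/R)^4\}.$$
Since $R/Q\ge3$, inequality (8) gives $\mu(G)\gg1$.

If $A_Q\mathbf 1_G(X)>0$, then $X=gY$ for some $Y\in G$ and $g\in\mathrm{SL}_2(\mathbb R)$ with $\|g\|=Q$. The matrix $g$ multiplies lengths by at most $Q$. It acts on directions by a $Q^2$-Lipschitz homeomorphism. Thus $R^4\Delta_m(X,R)\le Q^6=\lambda$. Chebyshev's inequality and (F4) now give
$$\mu\{R^4\Delta_m>\lambda\}\le\mu\{A_Q\mathbf 1_G=0\}\le\frac{\|A_Q\mathbf 1_G-\mu(G)\|_2^2}{\mu(G)^2}\ll Q^{-2\kappa_0}.$$
This is the tail bound, with $\kappa=\kappa_0/3$.

Finally take $R=2^k$, with $\lambda=k^{-2}$ in the first estimate and $\lambda=k^{2/\kappa}$ in the second. By Borel–Cantelli, almost surely
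$$k^{-2}<16^k\Delta_m(X,2^k)\le k^{2/\kappa}$$
for all large $k$. Monotonicity of $\Delta_m$ in $R$ gives the last assertion. ∎

## 9. An exceptional surface with dense orbit

*Proof of Proposition E.* Let $U_0$ be the unit-area locus of the component. Let $O_1,O_2,\dots$ be the $\mathrm{SL}_2(\mathbb R)$-saturations of a countable base of nonempty open subsets of $U_0$. They are open. They are also dense, because Masur–Veech measure is ergodic with full support. Every point of $\bigcap O_j$ has dense orbit.

Rescaled square-tiled surfaces are dense in $U_0$. On such a surface $Y$, all holonomies lie in a lattice. So there is $b(Y)>0$ such that distinct points of $\Theta_Y(R)$ are at least $b(Y)/R^2$ apart.

Start with $R_1=2$ and $\psi_0=1$. Given a nonempty open set $U_{j-1}$ and numbers $R_j$ and $\psi_{j-1}$, choose a square-tiled $Y\in U_{j-1}\cap O_j$. Put $b=b(Y)$ and
$$\psi_j=\max\{\psi_{j-1},2j/b\},\qquad R_{j+1}=R_j\exp(\psi_j^2).$$
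Let $J_j\subset\mathbb R/2\pi\mathbb Z$ be an open neighbourhood of the finite set $\Theta_Y(R_{j+1})$ with $|J_j|<2^{-j}$. We claim that every $X$ sufficiently close to $Y$ satisfies
$$\zeta_1(X,\theta,R)\ge\frac b{2R^2}\qquad\text{for all }\theta\notin J_j,\ R\in[R_j,R_{j+1}].\tag{9}$$

Suppose not, and take counterexamples with surfaces tending to $Y$. Pass to a subsequence along which the directions tend to some $\theta\notin J_j$, the radii tend to some $R$, and the two endpoints of the gap converge. A limit of saddle connections of bounded length is a chain of parallel saddle connections. So both limiting endpoints lie in $\Theta_Y(R)$.

These endpoints are at most $b/(2R^2)$ apart, so they coincide. They enclose $\theta$, so both equal $\theta$. Then $\theta\in\Theta_Y(R)\subset J_j$, a contradiction. This proves (9).

Choose an open neighbourhood $U_j$ of $Y$ on which (9) holds, with compact closure contained in $U_{j-1}\cap O_j$. This completes the induction.

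Take $X\in\bigcap U_j$. Its orbit is dense. Define $\psi=1$ on $[1,2)$ and $\psi=\psi_j$ on $[R_j,R_{j+1})$. Each interval $[R_j,R_{j+1})$ contributes $1$ to $\int dR/(R\psi^2)$, so the integral diverges. Almost every $\theta$ lies in only finitely many $J_j$. For such $\theta$ and all large $j$, inequality (9) gives $\psi(R)R^2\zeta_1(X,\theta,R)\ge j$ on $[R_j,R_{j+1})$. ∎
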